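\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Pg}{\mathcal P_2(\Gamma)}
\newcommand{\U}{\mathcal U}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Rs}{\mathsf R}
\newcommand{\Ss}{\mathsf S}
\newcommand{\err}{\mathrm{err}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\bigskip\noindent\textbf{#1}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Convergence rates for the kinetic JKO scheme\\ with nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimising-movement scheme based on the minimal acceleration cost is known to converge, along subsequences, to solutions of the kinetic Fokker--Planck equation with porous medium diffusion in velocity. We make this convergence quantitative. For every exponent $m\ge1$, the whole family of approximations converges in $\mathrm L^1$, uniformly on bounded time intervals. For bounded data of bounded variation, the error is $O(h^{1/4})$, where $h$ is the time step. For $1\le m<2$ and bounded data with finite Fisher information and enough moments, the error is $O(\sqrt h)$, and this order is optimal. The proofs combine a doubling of variables for JKO steps with Wasserstein estimates on short time blocks.

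\medskip\noindent\textbf{2020 MSC} Primary: 49Q22. Secondary: 35Q84; 35K65; 65M15.

\noindent\textbf{Keywords} Kinetic optimal transport $\cdot$ JKO scheme $\cdot$ Error estimate
\end{abstract}

\section{Introduction and main results}

Let $m\ge1$. On the phase space $\Gamma:=\R^d\times\R^d$, of dimension $n=2d$ and with points $z=(x,v)$, we study a time discretisation of
\begin{equation}\label{eq:kfp}
\partial_tf+v\cdot\nabla_xf=\Delta_vf^m+\nabla_v\cdot(v\,f)\,.
\end{equation}
The free energy of this equation is
\[
\mathcal F_m(f):=\U(f)+\frac12\int|v|^2f\,,\qquad
\U(f):=\begin{cases}\frac1{m-1}\int f^m&\text{if }m>1\,,\\[2pt] \int f\log f&\text{if }m=1\,.\end{cases}
\]
It is defined on the set $\Pg$ of probability measures with finite second moment, with value $+\infty$ when there is no density. We identify measures with their densities, and $\|\cdot\|_p$ is the norm of $\mathrm L^p(\Gamma)$. For a time step $h\in(0,1)$, let $\mathsf d_h^2$ be the optimal transport cost associated with the \emph{minimal acceleration}
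\[
\mathsf c_h(z,z'):=12\,\Big|\frac{x'-x}h-\frac{v+v'}2\Big|^2+|v'-v|^2\,,
\]
see~\cite{BMQ}. The \emph{kinetic JKO scheme} and its piecewise constant interpolation are
\begin{equation}\label{eq:jko}
f^{(h)}_0=f_0\,,\qquad f^{(h)}_{k+1}=\argmin_{\nu\in\Pg}\Big(\mathcal F_m(\nu)+\frac1{2h}\,\mathsf d_h^2\big(f^{(h)}_k,\nu\big)\Big)\,,\qquad f^{(h)}(t):=f^{(h)}_{\lceil t/h\rceil}\,.
\end{equation}
Brigati, Carlier, Dolbeault and Quattrocchi proved the following in~\cite[Theorem~2]{BCDQ}. If $f_0\in\Pg$ has finite free energy, then the scheme is well defined, the curves $f^{(h)}$ are relatively compact in $\mathrm L^1_{\rm loc}(\R^+;\mathrm L^1(\Gamma))$, and each limit point solves~\eqref{eq:kfp} in the sense of distributions. Their proof is by compactness and gives no bound on the error. Our first result provides one for every~$m$.

\begin{theorem}[Uniform convergence with a rate]\label{thm1}
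Let $m\ge1$ and $f_0\in\Pg$ with $\mathcal F_m(f_0)<\infty$. There is a distributional solution $f\in\mathrm C(\R^+;\mathrm L^1(\Gamma))$ of~\eqref{eq:kfp} with $f(0)=f_0$ such that, for every $T>0$,
\[
\err_T(h):=\sup_{0\le t\le T}\big\|f^{(h)}(t)-f(t)\big\|_1\longrightarrow0\quad\text{as }h\to0_+\,.
\]
If moreover $f_0\in\mathrm L^\infty\cap\mathrm{BV}(\Gamma)$, then
\[
\err_T(h)\le C\,h^{1/4}\,,
\]
where $C$ depends only on $m$, $d$, $T$ and on upper bounds for $\|f_0\|_\infty$, $|f_0|_{\rm BV}$ and $\int|z|^2f_0$.
\end{theorem}

\noindent Our second result identifies the exact order when $m<2$. This range contains the linear Vlasov--Fokker--Planck equation, and the whole interval $[1,3/2]$ in which~\cite{BCDQ} characterises~\eqref{eq:kfp} as a gradient flow.

\begin{theorem}[Optimal rate]\label{thm2}
\begin{enumerate}
\item[(i)] Let $m\in[1,2)$, and let $\kappa\ge2$ satisfy $\kappa>2d\,(m-1)/(2-m)$. If $f_0$ is a probability density with
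\begin{equation}\label{eq:class}
\|f_0\|_\infty+\big\|\nabla_{x,v}\sqrt{f_0}\,\big\|_2+\int|z|^\kappa f_0\le C_0\,,
\end{equation}
then $\err_T(h)\le C\sqrt h$, where $C$ depends only on $m$, $d$, $T$, $\kappa$ and $C_0$.
\item[(ii)] Let $m\ge1$. There are $c>0$ and, for every small $h$, a smooth probability density $f_0$ such that
\[
\big\|f^{(h)}(h)-f(h)\big\|_1\ge c\,\sqrt h\,.
\]
These densities are supported in a fixed ball and their square roots are uniformly Lipschitz. In particular, they satisfy~\eqref{eq:class} with $C_0$ independent of $h$.
\end{enumerate}
\end{theorem}

The statement that one would like to have is the order $1/2$ for all $m\ge1$ and all bounded data of bounded variation. We do not reach it. For $m\ge2$, or for data that are only in $\mathrm L^\infty\cap\mathrm{BV}$, the gap between the exponents $1/4$ and $1/2$ remains open. The condition $m<2$ is used in Lemmas~\ref{lem:convert} and~\ref{lem:reg}. The lower bound concerns the error measured uniformly in time. It does not exclude a higher order at a fixed positive time, or for smoother data.

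The usual error estimates for JKO schemes rest on contraction in a fixed Wasserstein distance. Here the metric degenerates as $h\to0_+$, and one step of free transport distorts it by a factor that does not tend to $1$. We therefore use $\mathrm L^1$ stability over long times, and Wasserstein estimates only over short ones. In a moving frame,~\eqref{eq:jko} is a sequence of porous medium steps with slowly varying diffusion matrices. Freezing and regularising these matrices on blocks of length $\tau$ costs $O(\tau)$ \emph{in total} (Lemma~\ref{lem:dep}). Each block is then a genuine gradient flow. Its discretisation error in $\mathrm L^1$ is on average $O(\sqrt h)$ in general, and $O(h)$ in the setting of Theorem~\ref{thm2}. The choices $\tau\approx h^{1/4}$ and $\tau\approx h^{1/2}$ give the two rates.

\medskip We now comment on earlier work. The \emph{JKO scheme} was introduced in~\cite{JKO}. Its porous medium version, and error estimates for convex energies, are treated in~\cite{Otto,AGS}. \emph{Variational schemes for kinetic equations} were shown to converge in~\cite{Huang,DPZ} for linear diffusion, in~\cite{ADR} with an entropic regularisation, and in~\cite{BCDQ} in the present setting. See~\cite{Park} for a splitting scheme and~\cite{LWL} for numerical methods. We are not aware of a published rate for~\eqref{eq:jko}, even when $m=1$. Existence and uniqueness of weak solutions of~\eqref{eq:kfp} for bounded data are the subject of~\cite{BDM}. Uniqueness offers another route to qualitative convergence of the whole family, but we do not use it: $f$ is constructed here as the limit of the scheme.

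Three ideas are borrowed. The first is the \emph{$\mathrm L^1$-contraction principle} of Jacobs, Kim and Tong~\cite{JKT}. We localise it, so as to run the \emph{doubling of variables} of~\cite{Kuz,CG,CK} at the discrete level. The second is the use of the \emph{dissipation left over} in error estimates for the implicit Euler method, as in~\cite{Rulla}. The third is the \emph{contraction family} of Chmaycem, Jazar and Monneau~\cite{CJM}, whose infinitesimal form underlies Lemma~\ref{lem:reg}.

\medskip Section~\ref{sec:frame} introduces the moving frame and the stability estimate. Theorem~\ref{thm1} is proved in Section~\ref{sec:conv} and Theorem~\ref{thm2} in Section~\ref{sec:opt}.

\section{Porous medium steps in a moving frame}\label{sec:frame}

Fix $T>0$. Unless stated otherwise, $f_0\in\Pg$ satisfies $f_0\le M$ and $|f_0|_{\rm BV}<\infty$. Constants $C$ and $c$ depend only on the quantities listed in the theorem being proved. Since $\err_T(h)\le2$, we may assume that $h$ is small. Integrals containing negative powers of a density $u$ are taken over $\{u>0\}$.

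\step{Step 1: Removing transport and friction.}
For an invertible $n\times n$ matrix $\Sigma$, let $W_\Sigma$ be the quadratic Wasserstein distance for the norm $|z|_\Sigma:=|\Sigma^{-1}z|$. Set $\nabla_\Sigma:=\Sigma^{\mathsf T}\nabla$, $\Delta_\Sigma:=\Sigma\Sigma^{\mathsf T}:D^2$ and
\[
\Rs^\Sigma g:=\argmin_{\nu\in\Pg}\Big(\U(\nu)+\frac1{2h}\,W_\Sigma^2(g,\nu)\Big)\,.
\]
Completing the square gives
\[
\mathsf c_h(z,z')+h\,|v'|^2=|z'-L_hz|_{C_h}^2+\frac h{1+h}\,|v|^2\,,
\]
where
\[
L_h(x,v):=\Big(x+\frac{h\,(2+h)}{2\,(1+h)}\,v,\ \frac v{1+h}\Big)\,,\qquad
C_h(x,v):=\Big(\frac{h\,x}{2\sqrt3}+\frac{h\,v}{2\sqrt{1+h}},\ \frac v{\sqrt{1+h}}\Big)\,.
\]
Hence $f^{(h)}_{k+1}=\Rs^{C_h}\big((L_h)_\#f^{(h)}_k\big)$. For an invertible linear map $L$, we have $\U(L_\#g)=|\det L|^{1-m}\,\U(g)$, up to an additive constant if $m=1$. Therefore
\[
\Rs^\Sigma(L_\#g)=L_\#\,\Rs^{\Sigma'}g\qquad\text{with}\quad\Sigma'=|\det L|^{(1-m)/2}\,L^{-1}\Sigma\,.
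\]
It follows that $g^{(h)}_k:=(L_h^{-k})_\#f^{(h)}_k$ satisfies
\[
g^{(h)}_{k+1}=\Rs^{\Sigma^h_k}g^{(h)}_k\,,\qquad\Sigma^h_k:=(1+h)^{d\,(m-1)(k+1)/2}\,L_h^{-k-1}\,C_h\,.
\]
Define
\[
\mathsf A(x,v):=(v,-v)\,,\quad\Pi_\tau(x,v):=(\tau x,v)\,,\quad E(t):=e^{d(m-1)t/2}\,e^{-t\mathsf A}\,,\quad\Sigma(t):=E(t)\,\Pi_0\,.
\]
Since $L_h=e^{h\mathsf A}+O(h^2)$ and $C_h=\Pi_0+O(h)$, we get
\begin{equation}\label{eq:matrices}
|\Sigma^h_k-\Sigma(t)|+|L_h^k-e^{t\mathsf A}|\le C\,h\qquad\text{if }t\le T\text{ and }|t-kh|\le h\,.
\end{equation}
From now on, all diffusion matrices have norm at most $K$, where $K=K(m,d,T)$ is larger than $|\Sigma_k^h|$ and $|E(t)|$ in this range. No constant depends on the norms of their inverses.

\step{Step 2: Classical facts.}
Fix an invertible $\Sigma$. Let $\Ss^\Sigma_t$ be the semigroup of $\partial_tu=\Delta_\Sigma u^m$. Set $\I_\Sigma(u):=\int|\nabla_\Sigma u^m|^2/u$ if $u^m\in\mathrm W^{1,1}(\Gamma)$, and $\I_\Sigma(u):=+\infty$ otherwise. A linear change of variables reduces everything to $\Sigma=\mathrm{Id}$, so the following facts are contained in~\cite[Theorems~4.1.2, 10.4.6, 11.2.1 and Proposition~9.3.9]{AGS}. We drop the index $\Sigma$, and $u,\nu\in\Pg$ have finite energy $\U$.
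\begin{enumerate}
\item[(a)] $\U$ is geodesically convex, and $\U(u)-\U(\nu)\le\sqrt{\I(u)}\;W(u,\nu)$.
\item[(b)] Let $u^+=\Rs u$. The optimal map from $u^+$ to $u$ is $\id+h\,\Sigma\,\nabla_\Sigma(u^+)^m/u^+$, so that $W^2(u,u^+)=h^2\,\I(u^+)$. Moreover,
\[
\tfrac12W^2(u^+,\nu)-\tfrac12W^2(u,\nu)\le h\,\big(\U(\nu)-\U(u^+)\big)-\tfrac12W^2(u,u^+)\,.
\]
With $\nu=u$, this gives $W^2(u,u^+)\le h\,(\U(u)-\U(u^+))$. By (a), it also gives $\I(u^+)\le\I(u)$.
\item[(c)] The function $t\mapsto\I(\Ss_tu)$ is nonincreasing. Almost everywhere, it equals both $-\frac d{dt}\U(\Ss_tu)$ and the squared metric speed of $\Ss_tu$. For $t>0$,
\[
\tfrac12\,\tfrac{d^+}{dt}W^2(\Ss_tu,\nu)\le\U(\nu)-\U(\Ss_tu)\,.
\]
\end{enumerate}
In addition, $\Ss_t$ is an $\mathrm L^1$-contraction, and it increases neither the $\mathrm L^\infty$ norm nor the total variation~\cite{Vazquez}.

Suppose that $u$ is obtained from $f_0$ by a concatenation of steps and flows of total duration at most $T$. By (b), (c) and the Cauchy--Schwarz inequality, $W_{\rm Id}^2(f_0,u)\le K^2\,T\,(\U(f_0)-\U(u))$. Since $\U(u)\ge-C-\int|z|\,u$, we deduce
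\begin{equation}\label{eq:apriori}
\U(f_0)-\U(u)\le C\,,\qquad\int|z|^2u\le C\,.
\end{equation}
Finally, let $\omega_\ell:=\ell^{-n}\omega_1(\cdot/\ell)$ be a standard mollifier. Mollifying $u-\nu$ and optimising in $\ell$ gives the interpolation inequality
\begin{equation}\label{eq:interp}
\|u-\nu\|_1^2\le C\,\big(|u|_{\rm BV}+|\nu|_{\rm BV}\big)\,W_{\rm Id}(u,\nu)\,,\qquad\text{and}\qquad W_{\rm Id}\le K\,W_\Sigma\,.
\end{equation}

\step{Step 3: A weighted contraction principle.}
The first sentence of the next lemma is essentially the result of~\cite{JKT}, extended to the whole space in~\cite{BCDQ}. The second compares steps taken in two different metrics.

\begin{lemma}\label{lem:kato}
The map $\Rs^\Sigma$ is an $\mathrm L^1$-contraction on the densities in $\Pg$, and it increases neither the $\mathrm L^\infty$ norm nor the total variation. If $f=\Rs^\Sigma g$, $f'=\Rs^{\Sigma'}g'$, $\Xi:=\Sigma-\Sigma'$ and $0\le\omega\in\mathrm C_c^\infty(\Gamma)$, then
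\begin{multline*}
\iint\big(f(z)-f'(z')\big)_+\,\omega(z-z')\,dz\,dz'\le\iint\big(g(z)-g'(z')\big)_+\,\omega(z-z')\,dz\,dz'\\
+|\Xi|^2\Big(h\,\|\nabla\omega\|_1\,\|\nabla f^m\|_1+\|D^2\omega\|_1\big(W^2_\Sigma(f,g)+W^2_{\Sigma'}(f',g')\big)\Big)\,.
\end{multline*}
\end{lemma}

\begin{proof}
Put $u(\xi):=f(\Sigma\xi)$ and $u_-(\xi):=g(\Sigma\xi)$. Then $u$ is the Euclidean JKO step from $u_-$, among densities with the same mass. Let $X$ be the optimal map from $u_-$ to $u$, with inverse $Y=\id+h\,\nabla u^m/u$. Let $p:=\frac m{m-1}\,u^{m-1}$, or $p:=\log u$ if $m=1$.

We first record the optimality condition. Given a Borel set $A$ and a ball $O$, send a fraction $\epsilon$ of the mass $u_-\mathbf 1_A$ to the uniform distribution on $O$, instead of moving it by $X$. Differentiate at $\epsilon=0$, using convexity and monotone convergence. We find that $p$ is integrable on $O$ and that
\[
\int_A\Big(h\,p(X\eta)+\tfrac12|X\eta-\eta|^2\Big)u_-(\eta)\,d\eta\le\int_A\frac1{|O|}\int_O\Big(h\,p(\xi)+\tfrac12|\xi-\eta|^2\Big)d\xi\;u_-(\eta)\,d\eta\,.
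\]
Using countably many balls, we conclude that, for $u_-$-a.e.\ $\eta$ and every Lebesgue point $\xi$ of $p$,
\begin{equation}\label{eq:opt}
h\,p(X\eta)+\tfrac12|X\eta-\eta|^2\le h\,p(\xi)+\tfrac12|\xi-\eta|^2\,.
\end{equation}

Fix $y\in\Gamma$. Put $u'(\xi):=f'(\Sigma'\xi+y)$ and $u'_-(\xi):=g'(\Sigma'\xi+y)$, and define $X'$, $Y'$, $p'$ accordingly. The masses of $u$ and $u'$ need not be equal. Since $u$ and $u'$ are densities, for a.e.\ $\eta$ with $u_-(\eta)\,u_-'(\eta)>0$ we may take $\xi=X'\eta$ in~\eqref{eq:opt}, and $\xi=X\eta$ in its primed version. Adding the two inequalities gives
\[
(p-p')(X\eta)\le(p-p')(X'\eta)\,.
\]
With $V:=\{u>u'\}=\{p>p'\}$, it follows that $u_-\mathbf 1_V(X)-u'_-\mathbf 1_V(X')\le(u_--u'_-)_+$ a.e. Therefore, for every bounded $\phi\ge0$,
\begin{equation}\label{eq:kato}
\int_V\big(u\,\phi(Y)-u'\,\phi(Y')\big)\le\int(u_--u'_-)_+\,\phi\,.
\end{equation}
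The choice $\phi=1$, $\Sigma'=\Sigma$, $y=0$ gives the contraction. The bound on the total variation follows by translation invariance. The argument also applies when $u'=u'_-$ is a positive constant and $X'=\id$, which gives the $\mathrm L^\infty$ bound.

Now take $\phi(\xi)=\omega(\Xi\xi-y)$ in~\eqref{eq:kato}, integrate in $y$, and change variables to $(z,z')=(\Sigma\xi,\Sigma'\xi+y)$. The Jacobian is constant. With $\mathsf a:=h\,\nabla_\Sigma f^m/f$ and $\mathsf a':=h\,\nabla_{\Sigma'}f'^m/f'$, we obtain
\begin{multline*}
\iint_{\{f(z)>f'(z')\}}\Big(f(z)\,\omega\big(z-z'+\Xi\,\mathsf a(z)\big)-f'(z')\,\omega\big(z-z'+\Xi\,\mathsf a'(z')\big)\Big)\\
\le\iint\big(g(z)-g'(z')\big)_+\,\omega(z-z')\,.
\end{multline*}
Expand $\omega$ at $z-z'$ by Taylor's formula with integral remainder. Integrate the first remainder in $z'$ and the second in $z$. Together they are at most
\[
|\Xi|^2\,\|D^2\omega\|_1\Big(\int|\mathsf a|^2f+\int|\mathsf a'|^2f'\Big)\,,
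\]
and these two integrals are the squared distances in the statement. With $Z:=(f^m(z)-f'^m(z'))_+$, the first-order term is
\[
h\iint\nabla\omega(z-z')\cdot\Xi\,\big(\Sigma^{\mathsf T}\nabla_zZ+\Sigma'^{\mathsf T}\nabla_{z'}Z\big)=h\iint\nabla\omega(z-z')\cdot\Xi\,\Xi^{\mathsf T}\nabla_zZ\,.
\]
Here we used that $(\nabla_z+\nabla_{z'})Z$ integrates to zero against test functions of $z-z'$. Since $|\nabla_zZ|\le|\nabla f^m(z)|$, the proof is complete.
\end{proof}

\step{Step 4: Dependence on the diffusion matrices.}

\begin{lemma}\label{lem:dep}
Let $g_{k+1}=\Rs^{\Sigma_k}g_k$ and $g'_{k+1}=\Rs^{\Sigma'_k}g'_k$, with $g_0=g'_0=f_0$. If $Nh\le T$ and $\ell>0$, then
\[
\|g_N-g'_N\|_1\le C\,\Big(\ell+\frac h\ell\sum_{k<N}|\Sigma_k-\Sigma_k'|^2+\frac h{\ell^2}\max_{k<N}|\Sigma_k-\Sigma_k'|^2\Big)\,.
\]
\end{lemma}

\begin{proof}
Let $\Phi_k:=\iint(g_k(z)-g_k'(z'))_+\,\omega_\ell(z-z')$. The bound on the total variation gives $\Phi_0\le C\ell$ and $\|g_N-g'_N\|_1=2\int(g_N-g_N')_+\le2\,\Phi_N+C\ell$. Now sum the inequality of Lemma~\ref{lem:kato} over $k$. We have $\|\nabla g_k^m\|_1\le m\,M^{m-1}|f_0|_{\rm BV}$. By (b) and~\eqref{eq:apriori}, the squared distances between consecutive iterates add up to at most $Ch$.
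\end{proof}

\section{Convergence of the minimising-movement scheme}\label{sec:conv}

This section contains the proof of Theorem~\ref{thm1}. Steps~1--3 are also used for Theorem~\ref{thm2}.

\step{Step 1: The error for a fixed matrix.}
Fix $\Sigma$ and drop it from the notation. For $u,\nu\in\Pg$ of finite energy, with geodesic midpoint $\mu$, define the \emph{convexity defect}
\[
\B(u,\nu):=\U(u)+\U(\nu)-2\,\U(\mu)\ge0\,.
\]
For every $u'$ we have $W^2(u',\nu)\le2\,W^2(u',\mu)+2\,W^2(\mu,\nu)$, with equality at $u'=u$. Applying (c) to the midpoint of $\Ss_tu$ and $\nu$ thus gives the sharper inequality
\begin{equation}\label{eq:evi}
\tfrac12\,\tfrac{d^+}{dt}W^2(\Ss_tu,\nu)\le\U(\nu)-\U(\Ss_tu)-\B(\Ss_tu,\nu)\,.
\end{equation}
The bounds~\eqref{eq:W} below are classical~\cite[Chapter~4]{AGS}. The additional information is~\eqref{eq:B}, whose right-hand side involves only the exact flow.

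\begin{lemma}\label{lem:W}
Let $u\in\Pg$ have finite energy. Set $u_k:=\Rs^ku$, $\bar u_t:=\Ss_tu$, $I(t):=\I(\bar u_t)$ and $e_k:=W(u_k,\bar u_{kh})$. Then
\begin{equation}\label{eq:W}
e_N^2\le h\,\big(2\,\U(u)-\U(u_N)-\U(\bar u_{Nh})\big)\,,\qquad e_N^2\le h^2\,I(0)\,.
\end{equation}
If $I(0)<\infty$ and $\tau>0$, then
\begin{equation}\label{eq:B}
\int_0^{Nh}\B\big(\bar u_t,u_{\lceil t/h\rceil}\big)\,dt\le h^2\,\big(I(0)-I(Nh+\tau)\big)+\frac{2\,h^3}\tau\,I(0)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $t_k:=kh$ and $w_k:=W(u_k,u_{k+1})$. In the next three displays, time integrals are over $(t_k,t_{k+1})$. Use (b) with $\nu=\bar u_{t_k}$, and then~\eqref{eq:evi} with $\nu=u_{k+1}$:
\[
\tfrac12(e_{k+1}^2-e_k^2)+\int\B(\bar u_t,u_{k+1})\,dt\le h\,\U(\bar u_{t_k})-\int\U(\bar u_t)\,dt-\tfrac12w_k^2\,.
\]
Alternatively, use (c) with $\nu=u_k$, and then (b) with $\nu=\bar u_{t_{k+1}}$:
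\[
\tfrac12(e_{k+1}^2-e_k^2)\le h\,\big(\U(u_k)-\U(u_{k+1})\big)+h\,\U(\bar u_{t_{k+1}})-\int\U(\bar u_t)\,dt-\tfrac12w_k^2\,.
\]
The sum of these inequalities is
\[
e_{k+1}^2-e_k^2+\int\B(\bar u_t,u_{k+1})\,dt\le\Big[h\,\big(\U(u_k)-\U(u_{k+1})\big)-w_k^2\Big]+\int(t_k+t_{k+1}-2t)\,I(t)\,dt\,.
\]
The last integral is at most $h\,(\U(\bar u_{t_k})-\U(\bar u_{t_{k+1}}))$, which proves the first bound in~\eqref{eq:W}.

Now let $I(0)<\infty$. As $I$ is nonincreasing, the same integral is at most $\frac{h^2}4\,(I(t_k)-I(t_{k+1}))$. By (a) and (b), the bracket is at most
\[
h^2\Big(\sqrt{\I(u_k)\,\I(u_{k+1})}-\I(u_{k+1})\Big)\le\frac{h^2}2\,\big(\I(u_k)-\I(u_{k+1})\big)\,.
\]
Summing over $k$, we obtain
\begin{equation}\label{eq:sum}
e_N^2+\int_0^{t_N}\B\big(\bar u_t,u_{\lceil t/h\rceil}\big)\,dt\le\frac{h^2}2\,\big(I(0)-\I(u_N)\big)+\frac{h^2}4\,\big(I(0)-I(t_N)\big)\,.
\end{equation}
This proves the second bound in~\eqref{eq:W}.

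It remains to bound $\I(u_N)$ from below. Set $a:=\sqrt{\I(u_N)}$, $b:=\sqrt{I(t_N+\tau)}$ and $L:=\int_{t_N}^{t_N+\tau}\sqrt{I(t)}\,dt\ge\tau\,b$. By (c), and by (a) used twice,
\[
b\,L\le\big(\U(\bar u_{t_N})-\U(u_N)\big)+\big(\U(u_N)-\U(\bar u_{t_N+\tau})\big)\le\sqrt{I(0)}\;e_N+a\,(e_N+L)\,.
\]
Since $a^2\le I(0)$, we get $(b-a)\,L\le2\,h\,I(0)$. If $b>a$, then $b^2-a^2\le2\,(b-a)\,L/\tau$. In all cases, therefore, $\I(u_N)\ge I(t_N+\tau)-4\,h\,I(0)/\tau$. Inserting this in~\eqref{eq:sum} gives~\eqref{eq:B}.
\end{proof}

\step{Step 2: Construction of the limit.}
Let $\bar\Sigma(t)$ be a piecewise constant family of invertible matrices, with finitely many pieces. The associated \emph{frozen flow} $\bar g$ is the solution of $\partial_t\bar g=\Delta_{\bar\Sigma(t)}\bar g^m$, $\bar g(0)=f_0$, obtained by concatenating the semigroups.

\begin{lemma}\label{lem:limit}
For each $t\le T$, the densities $g^{(h)}_{\lceil t/h\rceil}$ converge in $\mathrm L^1(\Gamma)$ to a limit $g(t)$. Every frozen flow satisfies
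\begin{equation}\label{eq:frozen}
\|g(t)-\bar g(t)\|_1\le C\,\Big(\int_0^t|\Sigma(s)-\bar\Sigma(s)|^2\,ds\Big)^{1/2}\,.
\end{equation}
Moreover, $\|g(t)-g(s)\|_1\le C\sqrt{|t-s|}$, and $f(t):=(e^{t\mathsf A})_\#g(t)$ solves~\eqref{eq:kfp}.
\end{lemma}

\begin{proof}
Fix $\bar\Sigma$, and let $\hat g_{k+1}=\Rs^{\bar\Sigma(kh)}\hat g_k$ with $\hat g_0=f_0$. On each piece, use the first bound in~\eqref{eq:W}, together with~\eqref{eq:apriori},~\eqref{eq:interp} and the contraction property of the steps. By induction on the pieces, $\hat g_{\lceil t/h\rceil}\to\bar g(t)$ in $\mathrm L^1(\Gamma)$. Lemma~\ref{lem:dep} (on a slightly longer time interval) and~\eqref{eq:matrices} then give
\[
\limsup_{h\to0_+}\big\|g^{(h)}_{\lceil t/h\rceil}-\bar g(t)\big\|_1\le C\,\Big(\ell+\frac1\ell\int_0^t|\Sigma-\bar\Sigma|^2\,ds\Big)\qquad\text{for all }\ell>0\,.
\]
We can choose $\bar\Sigma$ arbitrarily close to $\Sigma$, so the family is Cauchy. Optimising in $\ell$ gives~\eqref{eq:frozen}.

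For a frozen flow, the equation yields $\|\omega_\ell*(\bar g(t)-\bar g(s))\|_1\le C\,|t-s|/\ell$. Hence $\|\bar g(t)-\bar g(s)\|_1\le C\sqrt{|t-s|}$. This estimate passes to $g$, and so do the bounds on the supremum, the total variation and the second moment. Passing to the limit in the equation, we get $\partial_tg=\Sigma(t)\Sigma(t)^{\mathsf T}:D^2g^m$. This is~\eqref{eq:kfp} for $f(t,z)=e^{dt}\,g(t,e^{-t\mathsf A}z)$.
\end{proof}

Let $t\le T$ and $N=\lceil t/h\rceil$. By~\eqref{eq:matrices} and~\eqref{eq:interp}, $\|(L_h^N)_\#g(t)-f(t)\|_1\le C\sqrt h$. Hence
\begin{equation}\label{eq:back}
\big\|f^{(h)}(t)-f(t)\big\|_1\le C\sqrt h+\big\|g^{(h)}_N-g(Nh)\big\|_1\,.
\end{equation}
After replacing $T$ by $T+1$, it is enough to estimate the last term for a fixed $N$ with $Nh\le T$.

\step{Step 3: Decomposition into blocks.}
Let $\tau\in[\sqrt h,1]$ be a multiple of $h$. Consider multiples of $h$
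\[
0=s_0<s_1<\dots<s_J\le Nh<s_{J+1}\,,\qquad\text{with}\quad\sigma_j:=s_{j+1}-s_j\ge\tau\,,
\]
and real numbers $\theta_j\in(\sigma_j-h,\sigma_j]$. Set $\Sigma_j:=E(s_j)\,\Pi_\tau$ for $j\le J$. These matrices satisfy
\begin{equation}\label{eq:Sj}
|\Sigma_{j+1}-\Sigma_j|\le C\,\sigma_j\,,\qquad|\Sigma_j^{-1}|\le C/\tau\,.
\end{equation}
Define $\bar g_0:=f_0$ and $\bar g_{j+1}:=\Ss^{\Sigma_j}_{\theta_j}\bar g_j$. The \emph{block errors} are
\[
\varepsilon_j:=\big\|(\Rs^{\Sigma_j})^{\sigma_j/h}\bar g_j-\bar g_{j+1}\big\|_1\quad(j<J)\,,\qquad
\varepsilon_J:=\big\|(\Rs^{\Sigma_J})^{N-s_J/h}\bar g_J-\Ss^{\Sigma_J}_{Nh-s_J}\bar g_J\big\|_1\,.
\]
We claim that
\begin{equation}\label{eq:blocks}
\big\|g^{(h)}_N-g(Nh)\big\|_1\le C\,\tau+\frac C\tau\sum_{j\le J}\sigma_j^3+\sum_{j\le J}\varepsilon_j\,.
\end{equation}

To see this, let $\hat g_k$ be the sequence that starts from $f_0$ and uses the step $\Rs^{\Sigma_j}$ when $kh\in[s_j,s_{j+1})$. For such $k$ we have $|\Sigma_k^h-\Sigma_j|\le C\sigma_j$. Apply Lemma~\ref{lem:dep} with $\ell=\tau$. Since $h\le\tau^2$ and $\sigma_j^2\le\sigma_j^3/\tau$, the first two terms in~\eqref{eq:blocks} bound $\|g^{(h)}_N-\hat g_N\|_1$. By contraction of the steps, the third term bounds $\|\hat g_N-\Ss^{\Sigma_J}_{Nh-s_J}\bar g_J\|_1$.

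Finally, $\Ss^{\Sigma_j}_{\theta_j}=\Ss^{\lambda_j\Sigma_j}_{\sigma_j}$ with $\lambda_j:=\sqrt{\theta_j/\sigma_j}\in[1-\tau,1]$. Thus $\Ss^{\Sigma_J}_{Nh-s_J}\bar g_J$ is the value at time $Nh$ of a frozen flow with $|\bar\Sigma-\Sigma|\le C\sigma_j$ on the $j$-th block. By~\eqref{eq:frozen}, its distance to $g(Nh)$ is at most $C\,(\sum_j\sigma_j^3)^{1/2}$. This is again bounded by the first two terms, and~\eqref{eq:blocks} follows.

\step{Step 4: The rate $h^{1/4}$.}
Take $\sigma_j=\theta_j=\tau:=h\,\lceil h^{-3/4}\rceil$, so that $J\le T/\tau$. By~\eqref{eq:Sj}, $\I_{\Sigma_{j+1}}\le C\,\I_{\Sigma_j}$. By (c),
\[
\tau\,\I_{\Sigma_j}(\bar g_{j+1})\le\U(\bar g_j)-\U(\bar g_{j+1})\,.
\]
With~\eqref{eq:apriori}, this gives $\sum_{j=1}^J\I_{\Sigma_j}(\bar g_j)\le C/\tau$. The first bound in~\eqref{eq:W} and~\eqref{eq:interp} yield $\varepsilon_0\le C\,h^{1/4}$. The second bound and H\"older's inequality yield
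\[
\sum_{j=1}^J\varepsilon_j\le C\sqrt h\,\sum_{j=1}^J\I_{\Sigma_j}(\bar g_j)^{1/4}\le C\sqrt h\;J^{3/4}\,\tau^{-1/4}\le\frac{C\sqrt h}\tau\,.
\]
By~\eqref{eq:back} and~\eqref{eq:blocks}, $\err_T(h)\le C\,h^{1/4}$.

\step{Step 5: Data of finite free energy.}
Let $f_0\in\Pg$ satisfy $\mathcal F_m(f_0)<\infty$. Approximate it in $\mathrm L^1(\Gamma)$ by densities in $\Pg\cap\mathrm L^\infty\cap\mathrm{BV}$. Each step of~\eqref{eq:jko} is a push-forward followed by $\Rs^{C_h}$, hence an $\mathrm L^1$-contraction. By Step~4, $f^{(h)}$ is therefore Cauchy in $\mathrm L^1(\Gamma)$, uniformly on $[0,T]$. Its limit is a uniform limit of continuous curves, and it solves~\eqref{eq:kfp} by~\cite[Theorem~2]{BCDQ}. Theorem~\ref{thm1} is proved.\qed

\section{The optimal rate for \texorpdfstring{$m\in[1,2)$}{m in [1,2)}}\label{sec:opt}

In Steps~1--4, we assume that $m\in[1,2)$ and that $f_0$ satisfies~\eqref{eq:class}. Then $|f_0|_{\rm BV}\le2\,\|\nabla\sqrt{f_0}\|_2$, so all the preceding results apply. For a density $u$ with $\sqrt u\in\mathrm H^1(\Gamma)$, define
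\[
\K_\Sigma(u):=\int\frac{|\nabla_\Sigma u|^2}u\,,\qquad\Q_\Sigma(u):=\int u^{2m-3}\,|\nabla u|\,|\nabla_\Sigma u|\,.
\]
Otherwise, set both equal to $+\infty$. The second quantity controls the change of $\I_\Sigma$ when $\Sigma$ varies.

\step{Step 1: The convexity defect controls the $\mathrm L^1$ distance.}

\begin{lemma}\label{lem:convert}
If $u,\nu\in\Pg$ have finite energy and $\sqrt u\in\mathrm H^1(\Gamma)$, then
\[
\|u-\nu\|_1\le C\,\Big(\B_\Sigma(u,\nu)\int u^{2-m}\Big)^{1/2}+C\,W_\Sigma(u,\nu)\,\K_\Sigma(u)^{1/2}\,,\qquad C=C(m,d)\,.
\]
\end{lemma}

\begin{proof}
Let $Y$ be the optimal map from $u$ to $\nu$. Let $Y_s:=(1-s)\,\id+s\,Y$, with pointwise Jacobian $J_s$. We use McCann's change of variables formula~\cite{McCann}. The map $Y_s$ is injective on a set of full $u$-measure, and the density $u_s:=(Y_s)_\#u$ satisfies $u_s(Y_s)\,J_s=u$ there. Moreover, $J_s^{1/n}\ge1-s+s\,J_1^{1/n}$.

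It follows that $\U(u_s)=\U(u)+\int u^m\,\varphi(J_s^{1/n})$, where $\varphi(r):=(r^{n(1-m)}-1)/(m-1)$, or $\varphi(r):=-n\log r$ if $m=1$. We have $\varphi'<0$ and $\varphi''>0$. The function $r\mapsto\varphi(r)-2\,\varphi(\frac{1+r}2)$ therefore has a nondegenerate zero minimum at $r=1$, and is monotone on each side of it. Consequently,
\begin{equation}\label{eq:Jac}
\B_\Sigma(u,\nu)\ge c\int u^m\,\min\{1,|J_1-1|^2\}\,.
\end{equation}

Changing variables by $Y$, we find
\[
\tfrac12\,\|u-\nu\|_1=\int(\nu-u)_+=\int_{\{u>0\}}\big(u-J_1\,u(Y)\big)_+\,.
\]
Let $G:=\{u>0,\ |J_1-1|\le1/2\}$. Outside $G$, bound the integrand by $u$. On $G$, bound it by $|J_1-1|\,u+\frac32\,(u-u(Y))_+$. This gives
\[
\|u-\nu\|_1\le C\int u\,\min\{1,|J_1-1|\}+C\int_G\sqrt u\;\big|\sqrt u-\sqrt{u(Y)}\big|\,.
\]
The first integral is estimated by~\eqref{eq:Jac} and the Cauchy--Schwarz inequality. On $G$ we have $J_s\ge1/2$, so the image of $\mathbf 1_G\,dz$ under $Y_s$ has density at most $2$. Approximating $\sqrt u$ by smooth functions, we bound the second integral by
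\[
\int_0^1\!\int_G\sqrt u\;|Y-\id|_\Sigma\,\big|\nabla_\Sigma\sqrt u\,\big|(Y_s)\,dz\,ds\le\sqrt2\;W_\Sigma(u,\nu)\,\big\|\nabla_\Sigma\sqrt u\,\big\|_2\,.\qedhere
\]
\end{proof}

\step{Step 2: Regularity of frozen flows.}
We need a bound on the full gradient $\nabla u$, including the directions in which there is almost no diffusion.

\begin{lemma}\label{lem:reg}
Every frozen flow with $|\bar\Sigma|\le K$ satisfies, for all $t\ge0$,
\[
\int\bar g(t)^{2-m}+\int_0^t\Big(\Q_{\bar\Sigma(s)}(\bar g(s))^2+\K_{\bar\Sigma(s)}(\bar g(s))\Big)\,ds\le C\,e^{Ct}\,.
\]
\end{lemma}

\begin{proof}
If $m=1$, the flow acts by convolution. The convex functional $\int|\nabla u|^2/u$ is then nonincreasing, and it bounds both $\Q_\Sigma$ and $\K_\Sigma$ up to a constant. Assume from now on that $1<m<2$. Write $u=\bar g$, and let $\Sigma$ be the matrix on a given piece.

Since $u\le M$, Gr\"onwall's lemma gives $\int(1+|z|^2)^{\kappa/2}\,u\le C\,e^{Ct}$. By H\"older's inequality and the condition on $\kappa$, we get $\int u^{2-m}\le C\,e^{Ct}$. Next, test the equation with $\max\{u,\epsilon\}^{1-m}$ and let $\epsilon\to0_+$. By monotone convergence, we obtain the integrated form of
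\[
\frac d{dt}\int u^{2-m}=m\,(m-1)\,(2-m)\,\K_\Sigma(u)\,.
\]
This bounds the time integral of $\K_\Sigma$.

To estimate $\Q_\Sigma$, fix $q\in(1,2)$ with $q\,(m-1)^2<1$ and $q-1\le6\,(m-1)$. With $\alpha:=(q+1)/(2q)$, set
\[
\mathcal H(u):=\sum_{i=1}^n\int u^{(1-q)/2}\,|\partial_iu|^q=\alpha^{-q}\sum_{i=1}^n\|\partial_iu^\alpha\|_q^q\,,\qquad
\mathcal D_\Sigma(u):=\int u^{m-(5+q)/2}\,|\nabla_\Sigma u|^2\,|\nabla u|^q\,.
\]
By H\"older's inequality,
\[
\mathcal H(f_0)\le C\,\big\|\nabla\sqrt{f_0}\,\big\|_2^q\,\Big(\int f_0^{1/(2-q)}\Big)^{1-q/2}\le C\,.
\]
We claim that, on each piece,
\begin{equation}\label{eq:cjm}
\mathcal H(u(t))+c\int_s^t\mathcal D_\Sigma(u)\le\mathcal H(u(s))\,.
\end{equation}
The monotonicity of $\mathcal H$ is the infinitesimal form of the contraction in~\cite{CJM}. We give the computation because we need the dissipation term.

Suppose first that $u$ is smooth, bounded below by a positive constant, and has rapidly decaying derivatives. Let
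\[
a:=m\,u^{m-1}\,,\qquad w:=\sqrt u\,,\qquad r:=\partial_iu/w\,,\qquad G(r):=|r|^q\,,\qquad H:=r\,G'-G\,.
\]
On $a$ and $w$, primes denote derivatives with respect to $u$. From $\partial_t(w\,r)=\Delta_\Sigma(a\,w\,r)$ we obtain
\[
\partial_t(w\,G)=\Delta_\Sigma(a\,w\,G)-a\,w\,G''\,|\nabla_\Sigma r|^2-H\,\big(\partial_tw-\Delta_\Sigma(a\,w)\big)\,,
\]
and a direct computation gives
\[
\partial_tw-\Delta_\Sigma(a\,w)=-\,\nabla_\Sigma\cdot(a'\,w\,\nabla_\Sigma u)-a\,w''\,|\nabla_\Sigma u|^2\,.
\]
Now $a'=(m-1)\,a/u$, $w''=-w/(4u^2)$ and $H'=r\,G''$. Integrating by parts and completing the square,
\begin{align*}
\frac d{dt}\int w\,G&=-\int a\,w\,\Big(G''\,|\nabla_\Sigma r|^2+(m-1)\,r\,G''\,\nabla_\Sigma r\cdot\frac{\nabla_\Sigma u}u+\frac H4\,\frac{|\nabla_\Sigma u|^2}{u^2}\Big)\\
&\le-\frac14\int a\,w\,\frac{|\nabla_\Sigma u|^2}{u^2}\,\big(H-(m-1)^2\,r^2\,G''\big)\,.
\end{align*}
The last factor equals $(q-1)\,(1-q\,(m-1)^2)\,|r|^q$. Summing over $i$ gives~\eqref{eq:cjm}. To deal with the singularity of $G''$ at $0$, replace $G''$ by $\min\{G'',G''(\delta)\}$. This lowers the last factor by at most $C\delta^q$, and we let $\delta\to0_+$.

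In general, approximate $u(s)^\alpha$ in $\mathrm W^{1,q}(\Gamma)$ by uniformly bounded functions $0\le\phi_\epsilon\in\mathrm C_c^\infty(\Gamma)$. Consider the classical solutions with data $(\epsilon+\phi_\epsilon)^{1/\alpha}$, to which the computation applies. By the standard theory~\cite{Vazquez}, they converge to $u$ locally uniformly for times larger than $s$, and in $\mathrm C^1_{\rm loc}$ on the open set $\{u>0\}$. Lower semicontinuity of $\mathcal H$ and Fatou's lemma give~\eqref{eq:cjm}.

The functional $\mathcal H$ does not depend on $\Sigma$. We can therefore add~\eqref{eq:cjm} over the pieces, which gives $\int_0^\infty\mathcal D_{\bar\Sigma}(\bar g)\,dt\le C$. Finally, by the Cauchy--Schwarz and H\"older inequalities,
\[
\Q_\Sigma(u)^2\le\mathcal D_\Sigma(u)\int u^{3(m-1)+\frac{q-1}2}\,|\nabla u|^{2-q}\le\mathcal D_\Sigma(u)\,|u|_{\rm BV}^{2-q}\,\Big(\int u^{\frac{3(m-1)}{q-1}+\frac12}\Big)^{q-1}\le C\,\mathcal D_\Sigma(u)\,,
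\]
because the exponent of $u$ in the last integral is at least $1$.
\end{proof}

\step{Step 3: Choice of the blocks.}
Let $\tau:=h\,\lceil h^{-1/2}\rceil$. The estimate~\eqref{eq:B} is an average in time, and it involves the flow beyond the end of the block. We therefore choose the blocks by a stopping rule.

Suppose that $s_j\le Nh$ and $\bar g_j$ have been constructed, with $\I_{\Sigma_j}(\bar g_j)<\infty$. For all $t\ge0$, set
\[
\bar u_t:=\Ss^{\Sigma_j}_t\bar g_j\,,\qquad I_j(t):=\I_{\Sigma_j}(\bar u_t)\,,\qquad\mathcal N_j(t):=\Q_{\Sigma_j}(\bar u_t)^2+\K_{\Sigma_j}(\bar u_t)\,,
\]
and
\[
\Lambda(t):=t+I_j(0)-I_j(t)+\int_0^t\mathcal N_j\,.
\]
The function $\Lambda$ is nondecreasing. The earlier blocks followed by $\bar u$ form a frozen flow, so Lemma~\ref{lem:reg} gives
\begin{equation}\label{eq:growth}
\Lambda(t)\le I_j(0)+C\,e^{Ct}\,.
\end{equation}
For small $h$, there is thus an integer $i\ge1$ that maximises $2^{-i}\Lambda(i\tau)$. The number $\Lambda_j:=\Lambda(i\tau)$ satisfies
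\begin{equation}\label{eq:stop}
\Lambda\big((i+2)\,\tau\big)\le4\,\Lambda_j\,,\qquad\Lambda_j\ge2^{i-1}\,\tau\,.
\end{equation}
Apply~\eqref{eq:B} on the interval $[0,(i+1)\tau]$, and recall that $h\le\tau^2$. By Chebyshev's inequality, there is $\theta_j\in(i\tau,(i+1)\tau)$ such that, with $k:=\lceil\theta_j/h\rceil$,
\begin{equation}\label{eq:good}
\mathcal N_j(\theta_j)\le\frac{12\,\Lambda_j}\tau\,,\qquad
\B_{\Sigma_j}\big(\bar u_{\theta_j},(\Rs^{\Sigma_j})^k\bar g_j\big)\le\frac{3\,h^2}\tau\,\big(4\,\Lambda_j+2\,\tau\,I_j(0)\big)\,.
\end{equation}
We set $\sigma_j:=kh\le(i+1)\,\tau$, $s_{j+1}:=s_j+\sigma_j$ and $\bar g_{j+1}:=\bar u_{\theta_j}$. The construction stops at the first index $J$ with $s_{J+1}>Nh$.

\step{Step 4: Summation over the blocks.}
Let $j<J$. For $u=\bar g_{j+1}$ we have $\I_\Sigma(u)=m^2\int u^{2m-3}\,|\nabla_\Sigma u|^2$, and~\eqref{eq:Sj} gives
\[
|\nabla_{\Sigma_{j+1}}u|^2-|\nabla_{\Sigma_j}u|^2\le C\,\sigma_j\,|\nabla u|\,|\nabla_{\Sigma_j}u|+C\,\sigma_j^2\,|\nabla u|^2\le C\,\frac{\sigma_j^2}\tau\,|\nabla u|\,|\nabla_{\Sigma_j}u|\,.
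\]
By~\eqref{eq:stop}, $i^2\le C\,(\Lambda_j/\tau)^{1/4}$. Using~\eqref{eq:good} and Young's inequality, we obtain
\[
I_{j+1}(0)-I_j(\theta_j)\le C\,i^2\,\tau\,\Big(\frac{\Lambda_j}\tau\Big)^{1/2}\le C\,\tau\,\Big(\frac{\Lambda_j}\tau\Big)^{3/4}\le\frac{\Lambda_j}2+C\,\tau\,.
\]
On the other hand, $\Lambda_j\le\Lambda(\theta_j)$. Together these inequalities yield
\[
I_{j+1}(0)+\frac{\Lambda_j}2\le I_j(0)+C\,\theta_j+\int_0^{\theta_j}\mathcal N_j\,.
\]
Sum over $j$ and apply Lemma~\ref{lem:reg}. Since $I_0(0)\le C\,\|\nabla\sqrt{f_0}\|_2^2$, we conclude that
\begin{equation}\label{eq:total}
\max_{j\le J}I_j(0)+\sum_{j<J}\Lambda_j\le C\,.
\end{equation}

We can now estimate the terms in~\eqref{eq:blocks}. For $j<J$,~\eqref{eq:stop} gives $\sigma_j^3\le(i+1)^3\,\tau^3\le C\,\tau^2\Lambda_j$. For the last block,~\eqref{eq:growth},~\eqref{eq:stop} and~\eqref{eq:total} give $2^i\,\tau\le C\,e^{Ci\tau}$. Hence $i\le C\log(1/\tau)$ and $\sigma_J^3\le C\,\tau^2$. Altogether,
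\[
\sum_{j\le J}\sigma_j^3\le C\,\tau^2\,.
\]
For $j<J$, we apply Lemma~\ref{lem:convert} with $u=\bar g_{j+1}$ and $\nu=(\Rs^{\Sigma_j})^{\sigma_j/h}\bar g_j$. By~\eqref{eq:W} and (c), $W_{\Sigma_j}(u,\nu)\le2\,h\sqrt{I_j(0)}\le Ch$. By Lemma~\ref{lem:reg}, $\int u^{2-m}\le C$. With~\eqref{eq:good} and $\Lambda_j\ge\tau$, we get
\[
\varepsilon_j\le C\,h\,\Big(\frac{\Lambda_j}\tau\Big)^{1/2}\le C\,\frac h\tau\,\Lambda_j\,.
\]
Finally, $\varepsilon_J\le C\sqrt h$ by~\eqref{eq:W},~\eqref{eq:total} and~\eqref{eq:interp}. Therefore~\eqref{eq:back},~\eqref{eq:blocks} and~\eqref{eq:total} give
\[
\err_T(h)\le C\,\Big(\tau+\frac h\tau+\sqrt h\Big)\le C\sqrt h\,.
\]
This proves Theorem~\ref{thm2}\,(i).

\step{Step 5: Optimality.}
Let $m\ge1$ be arbitrary. Fix a probability density $\chi$ with $\sqrt\chi\in\mathrm C_c^\infty(\Gamma)$, equal to a constant $b>0$ on a ball $O$ centred at the origin. Fix a nonzero radial function $\zeta\in\mathrm C_c^\infty(O)$, and set
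\[
\psi:=\zeta\,\sin\big(v_1/\sqrt h\,\big)\,,\qquad f_0:=\chi+\sqrt h\,\psi\,.
\]
As $\psi$ is odd in $v_1$, the function $f_0$ is a probability density for small $h$. It has the properties listed in Theorem~\ref{thm2}\,(ii). All constants below are uniform in $h$.

Let $\Sigma:=\Sigma_0^h=\Pi_0+O(h)$, $u_1:=\Rs^\Sigma f_0=g_1^{(h)}$ and $\bar u_t:=\Ss^\Sigma_tf_0$. By~\eqref{eq:frozen}, $\|g(h)-\bar u_h\|_1\le C\,h^{3/2}$. Since $L_h-e^{h\mathsf A}=O(h^2)$,~\eqref{eq:interp} gives $\|(L_h)_\#g(h)-f(h)\|_1\le Ch$. It is thus enough to show that $\|u_1-\bar u_h\|_1\ge c\sqrt h$.

Let $u$ be either $u_1$ or $\bar u_t$ with $t\le h$. Then $u\le M$, $\I_\Sigma(u)\le\I_\Sigma(f_0)\le C$ and $W_\Sigma(u,f_0)\le Ch$. The geodesic between $u$ and $f_0$ has density at most $M$. Integrating along it, as in~\cite{Loeper}, we obtain
\[
\int(u-f_0)\,(u^m-f_0^m)\le\sqrt M\;W_\Sigma(u,f_0)\,\big\|\nabla_\Sigma(u^m-f_0^m)\big\|_2\le C\,h\,.
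\]
On $O$ we have $f_0=b+O(\sqrt h)$, and $|u^m-f_0^m|\ge f_0^{m-1}\,|u-f_0|$. Hence $\int_O|u-b|^2\le Ch$.

Put $a:=m\,b^{m-1}$, so that $|u^m-b^m-a\,(u-b)|\le C\,|u-b|^2$. The function $h\,\Delta_\Sigma\psi$ is supported in $O$, has zero integral, and equals $-\psi+O(\sqrt h)$ uniformly. Writing $A(u):=\int u\,\psi$, we deduce
\[
h\int u^m\,\Delta_\Sigma\psi=h\int(u^m-b^m)\,\Delta_\Sigma\psi=-\,a\,A(u)+O(h)\,.
\]
For the flow, this reads $h\,\frac d{dt}A(\bar u_t)=-a\,A(\bar u_t)+O(h)$. So $A(\bar u_h)=e^{-a}A(f_0)+O(h)$. For the scheme, expand $\psi$ along the optimal map in (b):
\[
A(f_0)-A(u_1)=-\,h\int u_1^m\,\Delta_\Sigma\psi+O\big(\|D^2\psi\|_\infty\,W_\Sigma^2(u_1,f_0)\big)=a\,A(u_1)+O(h)\,.
\]
Since $A(f_0)=\sqrt h\int\psi^2=\sqrt h\,\big(\frac12\int\zeta^2+o(1)\big)$, we arrive at
\[
\|\zeta\|_\infty\,\|u_1-\bar u_h\|_1\ge A(u_1)-A(\bar u_h)=\Big(\frac1{1+a}-e^{-a}\Big)\,\frac{\sqrt h}2\int\zeta^2+o\big(\sqrt h\,\big)\,.
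\]
The coefficient in parentheses is positive. This completes the proof of Theorem~\ref{thm2}.\qed

\end{document}
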